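\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\f}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title[Equigeodesic properties without compactness]{Symmetric spaces, Gelfand pairs and equigeodesic properties without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Tan classified the Finsler equigeodesic spaces $G/H$ with $G$ compact semisimple. We classify them for an arbitrary Lie group $G$ and a compact $H$. Besides symmetric pairs and two exceptional spheres, the list contains two new spaces, $\R^8\times S^6$ and $\R^8\times S^7$, and a family of twisted products of a Euclidean space with spheres of dimensions two and three. The same list describes the homogeneous manifolds on which all invariant Finsler metrics are Berwald, or merely weakly Landsberg. We also prove that all invariant Finsler metrics are geodesic orbit, or have vanishing S-curvature, exactly for Gelfand pairs. This solves both problems posed by Xu and Tan. For Riemannian equigeodesic spaces we give a structure theorem in which $G$ may be noncompact and $H$ may be disconnected.
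\end{abstract}

\maketitle

\section{Introduction}

A homogeneous Riemannian or Finsler manifold is {\it geodesic orbit} ({\it g.o.}) if all its geodesics are orbits of one-parameter groups of isometries \cite{KV,BN20}. If these groups can be taken in a given group $G$, we say that it is {\it $G$-g.o.} An orbit of a one-parameter subgroup of $G$ in $G/H$ is a {\it Riemannian} (resp.\ {\it Finsler}) {\it equigeodesic} if it is a geodesic of every $G$-invariant Riemannian (resp.\ Finsler) metric. The Riemannian notion goes back to \cite{CGN}. Following M.~Xu and J.~Tan \cite{XT}, we call $G/H$ {\it Riemannian} or {\it Finsler equigeodesic} if every nonzero tangent vector is the velocity of such a curve.

Xu and Tan obtained three results. If $G$ is connected, simply connected and quasi compact, and $H$ is connected, then the Riemannian equigeodesic spaces are the products of lines and compact strongly isotropy irreducible spaces (compare Berestovskii's earlier theorem \cite{Be}). If $G$ is compact semisimple, then the Finsler equigeodesic spaces are locally the products of $Spin(7)/G_2$, $G_2/SU(3)$ and symmetric spaces of compact type. Finally, for such $G$ these are the spaces on which all invariant Finsler metrics are Berwald. They raised the noncompact case and posed two problems.

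\begin{problem}\label{p1}
For which $G/H$ is every invariant Finsler metric Berwald?
\end{problem}
\begin{problem}\label{p2}
For which $G/H$ is every invariant Finsler metric g.o., or of vanishing S-curvature?
\end{problem}

In this paper we remove the hypotheses on $G$ and solve both problems. Throughout, $G$ is any Lie group acting effectively on a connected manifold $M=G/H$, and $H$ is compact. Neither group has to be connected. Compactness of $H$ is no restriction in the two problems, since a transitive isometry group and its closure have the same invariant Finsler metrics. The identity component of $G$ is denoted by $G_0$.

By a {\it standard decomposition} of the pair of Lie algebras $(\f g,\f h)$ we mean a presentation
\begin{equation}\label{std}
\f g=(\f k\oplus\f a\oplus\f q_1\oplus\cdots\oplus\f q_d)\ltimes_\rho V,
\qquad \f h=\f k\oplus\f h_1\oplus\cdots\oplus\f h_d
\end{equation}
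of the following kind. The abelian ideal $V$ is a Euclidean space, $\rho$ is a representation by skew-symmetric operators which is faithful on $\f k$, and $\f a$ is abelian. Each $\f q_i$ is semisimple and contains $\f h_i$. If $\f p_i$ is the Killing-orthogonal complement of $\f h_i$ in $\f q_i$, then either $\f q_i$ is compact or $\f q_i=\f h_i+\f p_i$ is a Cartan decomposition. Summands may be absent. We put $\f p=\sum\f p_i$ and $\f m=V+\f a+\f p$.

For Riemannian equigeodesic spaces, we prove
\medskip

\noindent{\bf Theorem A}\quad
{\it $G/H$ is Riemannian equigeodesic if and only if $(\f g,\f h)$ has a standard decomposition with $\Ad(H)$-invariant summands such that
\begin{enumerate}
\item[(a)] each $\f p_i$ is an irreducible $H$-module which occurs only once in $\f m$;
\item[(b)] for all $v\in V$ and $x\in\f a+\f p$, there is $Z\in\f h$ with $[Z,x]=0$ and $\rho(x+Z)v=0$.
\end{enumerate}
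If $\f g$ is reductive, one can take $V=0$ and $\f k=0$, so that {\rm(b)} is void.}
\medskip

For reductive $\f g$, this reduces the classification to that of isotropy irreducible spaces \cite{Wo68,WZ}. In particular it covers compact $G$ with disconnected $H$, a case left open in \cite{XT}. When $V\neq0$, the space need not split as a homogeneous manifold (Example \ref{ex1}). We do not tabulate the representations $\rho$ which satisfy (b).

Our main theorem is the explicit classification in the Finsler case.
\medskip

\noindent{\bf Theorem B}\quad
{\it $G/H$ is Finsler equigeodesic if and only if $(\f g,\f h)$ is a direct sum of pairs of the following types:
\begin{enumerate}
\item an irreducible symmetric pair of compact or noncompact type;
\item $(so(7),\f g_2)$ or $(\f g_2,su(3))$;
\item $(so(7)\ltimes\R^8,so(6))$ or $(so(8)\ltimes\R^8,so(7))$, where $\R^8$ is the spin representation or a half-spin representation respectively;
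\item $((\f k\oplus\f r)\ltimes_\rho V,\ \f k\oplus\f h_{\f r})$, where $(\f r,\f h_{\f r})$ is a direct sum of copies of
$$(\R,0),\qquad (su(2),u(1)),\qquad (su(2)\oplus su(2),\Delta su(2)),$$
and $\rho$ is an orthogonal representation, faithful on $\f k$, such that $\rho(\f r)v\subset\rho(\f k)v$ for all $v\in V$.
\end{enumerate}}
\medskip

Type (4) includes the Euclidean spaces with an arbitrary compact isotropy group, so the parameter $(\f k,V)$ cannot be avoided. Type (3) and the twisting in type (4) show that the noncompact answer is not obtained by just adding Euclidean and noncompact symmetric factors to the list of \cite{XT}.

The next theorem solves Problem \ref{p1}, and also its Landsberg analogues.
\medskip

\noindent{\bf Theorem C}\quad
{\it The following are equivalent:
\begin{enumerate}
\item $(\f g,\f h)$ is as in Theorem B;
\item every $G$-invariant Finsler metric on $G/H$ is Berwald;
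\item every such metric is Landsberg;
\item every such metric has vanishing mean Landsberg curvature.
\end{enumerate}
In this case every invariant Riemannian metric on $G/H$ is locally symmetric.}
\medskip

Problem \ref{p2} has the following answer.
\medskip

\noindent{\bf Theorem D}\quad
{\it The following are equivalent:
\begin{enumerate}
\item every $G$-invariant Finsler metric on $G/H$ is $G$-g.o.;
\item every such metric is g.o.;
\item every such metric has vanishing S-curvature;
\item the S-curvature vanishes on a nonempty $C^\infty$-open set of such metrics;
\item $(G_0,G_0\cap H)$ is a Gelfand pair.
\end{enumerate}}
\medskip

For the classification of Gelfand pairs, due to Kr\"amer, Brion, Mikityuk, Vinberg and Yakimova, we refer to \cite{Vi,Ya,Wo07}. The implication (5)$\Rightarrow$(1) is a known Hamiltonian mechanism; see \cite{Vi} for the background and \cite{Po} for the sub-Riemannian statement. The implication (2)$\Rightarrow$(3) is in \cite{La}. Our contribution to Theorem D is the converse (4)$\Rightarrow$(5). We do not treat the Riemannian analogue of Problem \ref{p2}, which is discussed in \cite{BN20,BN26}.

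The proof of Theorem B runs as follows. A perturbation argument shows that all invariant functions on $TM$ are parallel. As in Szab\'o's theory of Berwald spaces \cite{Sz81}, the Berger--Simons theorem then makes $M$ locally symmetric, and a theorem of Wolf identifies the $\f q_i$. This replaces the case-by-case discussion in \cite{XT}. To determine $\rho$, we apply the same splitting argument again, to the stabilizer of each vector of $V$.

Section 2 collects the tools. Theorem A is proved in Section 3. Section 4 gives a criterion for Finsler equigeodesic spaces, from which Theorems B and C are deduced in Section 5. Theorem D is proved in Section 6.

\section{Preliminaries}

\subsection{Finsler metrics and non-Riemannian curvatures}
Finsler metrics are smooth and strongly convex on $TM\backslash0$, and need not be reversible. Let $g_{ij}=\frac12[F^2]_{y^iy^j}$, and let $\mathrm G^i=\frac14g^{il}([F^2]_{x^ky^l}y^k-[F^2]_{x^l})$ be the spray coefficients. The mean Cartan tensor and the mean Landsberg curvature are
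\begin{equation}\label{J}
I_i=\tfrac12\partial_{y^i}\log\det(g_{jk}),\qquad
J_i=y^k\partial_{x^k}I_i-2\mathrm G^k\partial_{y^k}I_i-I_k\partial_{y^i}\mathrm G^k .
\end{equation}
The metric is {\it Berwald} if the $\mathrm G^i$ are quadratic in $y$. Berwald metrics are Landsberg, and Landsberg metrics have $J=0$.

For a measure $\sigma(x)dx$, the {\it distortion} is $\tau=\log(\sqrt{\det(g_{ij})}/\sigma)$, and the {\it S-curvature} is the derivative of $\tau$ along the geodesic flow. On $G/H$ we use a $G$-invariant measure. It is a constant multiple of the Busemann--Hausdorff measure of any invariant $F$. See \cite{Sh} for details.

\subsection{Killing fields and invariant functions}\label{s22}
Fix an invariant Riemannian metric $\mu$ on $M$, with Levi-Civita connection $\nabla$, and let $o=eH$. Regard $X\in\f g$ as a Killing field, and define $A_X\in so(T_oM)$ by $A_Xu=\nabla_uX$. On $\f h$ this is the isotropy representation. The curve $\exp tX\cdot o$ is a geodesic if and only if $A_XX_o=0$. For a reductive decomposition $\f g=\f h+\f m$, this is equivalent \cite{KV} to
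\begin{equation}\label{geo}
\mu([X,Y]_{\f m},X_{\f m})=0,\quad\forall Y\in\f m.
\end{equation}

Let $f$ be a smooth invariant function on $TM\backslash0$, and let $D_wf(u)$ be its derivative along the parallel transport of $u\in T_oM$ in the direction $w$. The function $f$ is constant along $(\exp tX)_*u$, whose covariant derivative at $t=0$ is $A_Xu$. Hence
\begin{equation}\label{D}
D_{X_o}f(u)=-df_u(A_Xu),
\end{equation}
where $df$ is the differential of $f|_{T_oM}$.

We use two standard facts about a compact linear group. Its invariant polynomials separate the orbits. On an open dense set, their differentials span the annihilator of the tangent space of the orbit.

The lifts of the elements of $G$ to the universal cover of $M$ form a Lie group with the same Lie algebra, the same isotropy group and the same invariant metrics. So we may assume that $M$ is simply connected, provided that we allow $G$ to be disconnected.

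\subsection{Three known theorems}

\begin{theorem}[\cite{Si,Sz91}]\label{BS}
A simply connected, de Rham irreducible, homogeneous Riemannian manifold is symmetric if its holonomy group is not transitive on the unit sphere. It is also symmetric if its isotropy group is transitive on the unit sphere.
\end{theorem}

\begin{theorem}[{\cite[\S17]{Wo68}}]\label{W}
Let a compact connected semisimple group act effectively, transitively and isometrically on a simply connected Riemannian manifold, with irreducible isotropy representation. Then it is the identity component of the isometry group, except for the round spheres $S^6=G_2/SU(3)$ and $S^7=Spin(7)/G_2$.
\end{theorem}

For connected $G$, the pair $(G,H)$ is a {\it Gelfand pair} if and only if the algebra of invariant differential operators on $G/H$ is commutative \cite{Vi,Wo07}.

\begin{theorem}[\cite{Ry}]\label{Ry}
For connected $G$, the pair $(G,H)$ is a Gelfand pair if and only if the $G$-invariant functions on $T^*M$ which are polynomial on the fibers Poisson commute.
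\end{theorem}

\section{Riemannian equigeodesic spaces}

\subsection{A splitting lemma}
The construction of the ideals in the following lemma is adapted from the proof of Theorem A in \cite{XT}.

\begin{lemma}\label{split}
Let $N$ be a simply connected Riemannian manifold without Euclidean de Rham factor. Let a Lie group $Q$ act on $N$ effectively, transitively and isometrically, with isotropy group $L$ at $o$. Suppose that every $L$-invariant subspace of $T_oN$ is holonomy invariant. Write $T_oN=\f p=\f p_1+\cdots+\f p_d$ as an orthogonal sum of irreducible $L$-modules.

Then $N=N_1\times\cdots\times N_d$ with $T_oN_i=\f p_i$, and $(\f q,\f l)=\bigoplus(\f q_i,\f h_i)$. Here $\f q_i$ is an $\Ad(L)$-invariant semisimple ideal which is transitive on $N_i$ and trivial on the other factors. Identify $\f p_i$ with the Killing-orthogonal complement of $\f h_i$ in $\f q_i$. Then either $\f q_i$ is compact or $\f q_i=\f h_i+\f p_i$ is a Cartan decomposition, and
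\begin{equation}\label{A}
A_{Z+x}u=[Z,u]+\tfrac12[x,u]_{\f p},\quad\forall Z\in\f l,\ x,u\in\f p.
\end{equation}
\end{lemma}

\begin{proof}
Each $\f p_i$ is tangent to a product $N_i$ of de Rham factors. The corresponding parallel distribution is preserved by $Q_0$ and by $L$, hence by $Q=Q_0L$.

{\bf Claim 1}: the $\f p_i$ are pairwise inequivalent.

Let $\phi:\f p_i\to\f p_i^\perp$ be $L$-equivariant. Its graph is holonomy invariant. The holonomy group $\Phi_i$ of $N_i$ is trivial on $\f p_i^\perp$, so $\phi(ax-x)=0$ for $a\in\Phi_i$ and $x\in\f p_i$. The vectors $ax-x$ span $\f p_i$, because $\Phi_i$ fixes no nonzero vector there. So $\phi=0$.

{\bf Claim 2}: $\f q$ is semisimple.

Otherwise the last nonzero term of the derived series of its radical is an $\Ad(Q)$-invariant abelian ideal. Its values at $o$ form a nonzero $L$-submodule, which contains some $\f p_i$ by Claim 1. Then commuting Killing fields span $T_oN_i$, so $N_i$ is flat, a contradiction.

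The map $X\mapsto(X_o,A_X)$ is injective and $L$-equivariant, so $\Ad(L)$ preserves an inner product on $\f q$. Thus the Killing form $B$ is negative definite on $\f l$, and we may identify $\f p$ with the $B$-orthogonal complement of $\f l$. By Claim 1 and Schur's lemma, the $\f p_i$ are $B$-orthogonal and $B|_{\f p_i}=b_i\mu|_{\f p_i}$ with $b_i\ne0$, where $\mu$ is the metric of $N$. So the naturally reductive pseudo-Riemannian metric defined by $B|_{\f p}$ arises from $\mu$ by rescaling the factors. It has the same connection as $\mu$, and (\ref{A}) follows.

{\bf Claim 3}: $[\f p_i,\f p_j]=0$ for $i\neq j$.

Each $A_x$ preserves all the $\f p_j$, so (\ref{A}) gives $[\f p_i,\f p_j]_{\f p}\subset\f p_i\cap\f p_j=0$. Also $B([\f p_i,\f p_j],\f l)=B(\f p_i,[\f p_j,\f l])=0$. This proves Claim 3.

Claim 3 and the invariance of $B$ give $[\f p_i,\f p_i]\subset\f l+\f p_i$. Hence the subspaces $\f q_i=\f p_i+[\f p_i,\f p_i]$ are commuting $\Ad(L)$-invariant ideals. The orthogonal complement of their sum is an ideal contained in $\f l$, so it vanishes. Thus $\f q=\bigoplus\f q_i$ and $\f l=\bigoplus\f h_i$ with $\f h_i=\f l\cap\f q_i$. The values of $\f q_i$ at $o$ form $\f p_i$, so by $\Ad(Q)$-invariance $\f q_i$ is transitive on $N_i$ and trivial on the other factors.

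If $b_i<0$, then $\f q_i$ is compact. If $b_i>0$, the compactly imbedded subalgebra $\f h_i$ lies in the compact part of a Cartan decomposition. The dimension of that part is the negative index of $B|_{\f q_i}$, which is $\dim\f h_i$. So the two coincide.
\end{proof}

\subsection{Proof of Theorem A}\label{s32}
Suppose first that $G/H$ is Riemannian equigeodesic, with $M$ simply connected. All invariant Riemannian metrics have the same parametrized geodesics, hence the same connection. If $\pi$ is the orthogonal projection onto an $H$-invariant subspace, then $\mu+\mu(\pi\cdot,\cdot)$ is an invariant metric, so $\pi$ is parallel. Thus every $H$-invariant subspace of $T_oM$ is holonomy invariant.

{\bf Step 1}: the nonflat factor. Write $M=E\times N$, where $E$ is Euclidean with origin at $o$, and $N$ has no Euclidean factor. Let $Q$ be the image of $G$ in the isometry group of $N$. An $H$-invariant subspace of $T_oN$ is tangent to a product of de Rham factors, so it defines a distribution preserved by $G=G_0H$. Therefore $H$ and the isotropy group of $Q$ have the same invariant subspaces in $T_oN$, and Lemma \ref{split} gives $\f q=\bigoplus\f q_i$. The argument of Claim 1, applied in $T_oM$, gives (a).

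{\bf Step 2}: the translations. We have $\f g\subset(so(E)\ltimes E)\oplus\f q$. Let $\f b\subset so(E)$ consist of the linear parts of the elements of $\f g$, and let $T=\f g\cap E$ be the ideal of pure translations. Let $V$ be the span of $\f bE$, and let $\f a=V^\perp\subset E$. We claim that $V\subset T$.

The algebra $\f g/T$ imbeds in $\f b\oplus\f q$ and projects onto both summands. Its adjoint representation is therefore completely reducible, so it is reductive. Hence its image in the algebra of motions of $E/T$ is reductive and transitive. The semisimple part of this image is compact, so it has fixed points. Its fixed point set is preserved by the whole image, and so is all of $E/T$. Thus the image is abelian and transitive. Its Killing fields have constant length, so they are translations. This means that $\f b$ acts trivially on $E/T$, which is the claim.

{\bf Step 3}: the decomposition. By Step 2, $\f g=\f g'\ltimes V$, where $\f g'=\f g\cap(so(V)\oplus\f a\oplus\f q)$ contains $\f h$. Let $\rho$ be the action of $\f g'$ on $V$. The image of $\f g'$ in $\f a\oplus\f q$ projects onto both summands, and its derived algebra is $\f q$. So this image is $\f a\oplus\f q$. The kernel is $\f k=\f g\cap so(V)$. The orthogonal complement of $\f k$ for the form $\mathrm{tr}\,\rho(X)\rho(Y)$ is an $\Ad(H)$-invariant complementary ideal of $\f g'$, which we identify with $\f a\oplus\f q$. This gives (\ref{std}). If $\f g$ is reductive, the abelian ideal $V=[\f g,V]$ is zero, and then so is $\f k$.

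For $X=v+x+Z$ with $v\in V$, $x\in\f a+\f p$ and $Z\in\f h$, the operator $A_X$ is $\rho(x+Z)$ on $V$, is zero on $\f a$, and is given by (\ref{A}) on $\f p$. Hence
$$A_XX_o=\rho(x+Z)v+[Z,x].$$
Since $\mu$ is $G$-g.o., (b) follows.

Conversely, assume (a) and (b), and let $\mu$ be any invariant inner product on $\f m$. By (a), the spaces $V+\f a,\f p_1,\dots,\f p_d$ are $\mu$-orthogonal, and $\mu|_{\f p_i}=c_iB_i$, where $B_i$ is the Killing form of $\f q_i$. Extend each operator $\rho(y)$ by zero on $\f a$. By (b), and since $[\f h,\f a]=0$, we have $\rho(y)u\in[\f h,u]$ for $y\in\f a+\f p$ and $u\in V+\f a$. So $\mu(\rho(y)u,u)=0$, that is, all values of $\rho$ are $\mu$-skew on $V+\f a$.

Given $v+x\in\f m$, take $Z$ as in (b), and put $U=x+Z$. For $w\in V$ and $y\in\f a+\f p$,
$$[v+U,w+y]=\rho(U)w-\rho(y)v+[U,y].$$
The first two terms are $\mu$-orthogonal to $v+x$, by skewness and $\rho(U)v=0$. The $\f m$-component of the third term pairs with $v+x$ to give
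$$\sum c_iB_i([U,y_i],x_i)=-\sum c_iB_i(y_i,[Z,x_i])=0,$$
where $x_i,y_i$ are the $\f p_i$-components. By (\ref{geo}), $v+U$ generates a geodesic of $\mu$. It does not depend on $\mu$, so it generates an equigeodesic. This ends the proof of Theorem A. \qed

\begin{example}\label{ex1}
Let $G/H=(SO(2n)\ltimes\R^{2n})/U(n)$ with $n\geq3$. Condition (a) is clear. Up to $U(n)$-conjugation, $x\in\f p$ acts on $\R^{2n}=\mathbb H^{[n/2]}\oplus\mathbb C^{n-2[n/2]}$ by right multiplications on the quaternionic summands, and by zero on the rest. The left multiplications form a subgroup $Sp(1)^{[n/2]}\subset U(n)$ which commutes with $x$ and is transitive on the unit sphere of each quaternionic summand. So (b) holds. This space is Riemannian equigeodesic and does not split as a homogeneous manifold. By Theorem B, it is not Finsler equigeodesic.
\end{example}

\section{Finsler equigeodesic spaces and a criterion}

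\begin{theorem}\label{crit}
Fix an invariant Riemannian metric $\mu$ on $G/H$. The following are equivalent:
\begin{enumerate}
\item $G/H$ is Finsler equigeodesic;
\item every invariant Finsler metric is Berwald;
\item every invariant Finsler metric has $J=0$;
\item $A_Xu\in\f h\cdot u$ for all $X\in\f g$ and $u\in T_oM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1), each invariant Finsler metric has the spray of $\mu$, which gives (2). Clearly (2) implies (3).

We use $\mu$-normal coordinates at $o$, so that $D_k=\partial_{x^k}|_{x=o}$ is the derivative in (\ref{D}). Assume (4). Every invariant Finsler metric satisfies $D_kF=0$ by (\ref{D}). So its spray agrees with that of $\mu$ at $o$, and hence everywhere. Given $u\in T_oM$, choose $X\in\f g$ with $X_o=u$, and $Z\in\f h$ with $A_Zu=A_Xu$. Then $X-Z$ generates a geodesic of $\mu$, and so of every invariant $F$. This proves (1).

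It remains to prove (3)$\Rightarrow$(4). Let $f$ be a smooth invariant function on $TM\backslash0$, positively homogeneous of degree $2$. For small $t$, the formula $F_t^2=|y|^2+tf$ defines an invariant Finsler metric. If $\Delta$ is the fiberwise Laplacian of $\mu$, then $I_i=\frac t4\partial_{y^i}\Delta f+O(t^2)$. At $o$ we also have $\mathrm G^k=O(t)$. The term of order $t$ in (\ref{J}) therefore gives
\begin{equation}\label{lin}
y^k\,\partial_{y^i}\Delta(D_kf)(y)=0,\quad\forall y\in T_oM\backslash\{0\}.
\end{equation}

Let $p$ be a smooth invariant function of degree $0$, and fix $u\in T_oM\backslash\{0\}$. We show that $D_kp(u)=0$ for all $k$. If $dp_u=0$, this follows from (\ref{D}). Suppose $dp_u\ne0$, and subtract a constant so that $p(u)=0$. Put $\varphi(y)=u^kD_kp(y)$. For $f=|y|^2p^j$, equation (\ref{lin}) at $u$ says that
$$d\,\Delta\big(|y|^2p^{\,j-1}\varphi\big)=0\quad\mbox{at }u.$$

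For $j=4$, this reads $6|u|^2\varphi(u)|dp_u|^2dp_u=0$, so $\varphi(u)=0$. Since $u$ was arbitrary, $y^kD_kp(y)$ vanishes identically. Differentiating this identity gives $\partial_{y^k}\varphi(u)=-D_kp(u)$.

For $j=3$, using $\varphi(u)=0$, we get
$$|dp_u|^2d\varphi_u+2\langle dp_u,d\varphi_u\rangle dp_u=0.$$
Pairing with $dp_u$ shows that $\langle dp_u,d\varphi_u\rangle=0$, and then $d\varphi_u=0$. Thus $D_kp(u)=0$.

Apply this to $p=P/|y|^{\deg P}$, where $P$ is a homogeneous $H$-invariant polynomial. By (\ref{D}), $dP_u(A_Xu)=0$ for all $u$. So $\exp tA_X$ preserves all invariant polynomials, and hence every $H$-orbit. This proves (4).
\end{proof}

Condition (4) for $G$ implies the same condition for $G_0$. Conversely, every $G$-invariant metric is $G_0$-invariant. Together with Section \ref{s22}, this shows that the Finsler equigeodesic property depends only on $(\f g,\f h)$. We record one more consequence.

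\begin{lemma}\label{hol}
If $G/H$ is Finsler equigeodesic, then the holonomy group of $\mu$ preserves each $H$-orbit in $T_oM$.
\end{lemma}
\begin{proof}
By (\ref{D}) and (4) of Theorem \ref{crit}, the invariant polynomials are constant under parallel transport. They separate the $H$-orbits.
\end{proof}

\section{Classification of Finsler equigeodesic spaces}

By the previous section, we may assume that $M$ is simply connected and that $G$ and $H$ are connected.

\subsection{The pairs in Theorem B are Finsler equigeodesic}
We check (4) of Theorem \ref{crit} for a product metric. It suffices to treat each summand.

In type (1), $A_X=0$ for $X\in\f p$. In type (2), $H$ is transitive on the unit sphere.

In type (3), $M$ is $\R^8\times S^6$ or $\R^8\times S^7$. The group $Spin(6)=SU(4)$ is transitive on $S^7\times S^5\subset\R^8\oplus\R^6$, and $Spin(7)$ is transitive on $S^7\times S^6\subset\R^8\oplus\R^7$. Indeed, both are transitive on the first sphere, and the stabilizers $SU(3)$ and $G_2$ are transitive on the second. Since $A_X$ is skew and preserves both summands, the criterion holds.

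In type (4), $M=V\times M'$, where $M'$ is a product of lines and round spheres of dimensions two and three. On $T_oM'$, the operator $A_X$ agrees with some $Z'\in\f h_{\f r}$. On $V$, it is $\rho(U)$ for some $U\in\f k\oplus\f r$. Given $u=v+x\in V+T_oM'$, choose $Z''\in\f k$ with $\rho(Z'')v=\rho(U-Z')v$. Then $A_Xu=(Z'+Z'')\cdot u$.

\subsection{Proof of Theorem B}
Now let $G/H$ be Finsler equigeodesic. It is Riemannian equigeodesic, so we have the decomposition (\ref{std}) constructed in Section \ref{s32}, with $M=E\times N$, $N=N_1\times\cdots\times N_d$ and $\f q=\bigoplus\f q_i$. Let $\Phi$ be the holonomy group. It is connected and acts trivially on $E=V+\f a$. We write $Xv$ for $\rho(X)v$.

{\bf Step 1}: each $(\f q_i,\f h_i)$ is of type (1) or (2).

The connected group $H$ preserves the de Rham factors and is irreducible on $\f p_i$, so $N_i$ is de Rham irreducible. If $\Phi$ is transitive on the unit sphere of $\f p_i$, then so is $H$, by Lemma \ref{hol}. Thus $N_i$ is symmetric in any case, by Theorem \ref{BS}. For compact $\f q_i$, the assertion now follows from Theorem \ref{W}. For noncompact $\f q_i$, it follows from Lemma \ref{split}; in this case $\f q_i$ is simple and $\rho(\f q_i)=0$.

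{\bf Step 2}: the stabilizers. For $v\in V$, put
$$\f q^v=\{X\in\f q\ |\ Xv\in\f kv\},\qquad \f q_i^v=\f q^v\cap\f q_i.$$
Here $\f q^v$ is the projection to $\f q$ of the stabilizer of $v$ in $\f k\oplus\f q$, so it is a subalgebra. We claim that $\f q_i^v$ is semisimple and transitive on $N_i$, with irreducible isotropy representation.

Theorem \ref{crit} gives $\f qv\subset\f hv$, so $\f q=\f q^v+\bigoplus\f h_i$. Thus the connected group $Q^v$ of isometries of $N$ generated by $\f q^v$ has an open orbit, and is therefore transitive. Let $H_v$ be the stabilizer of $v$ in $H$. The isotropy group of $Q^v$ contains the image of $(H_v)_0$.

For $x\in\f p$, Lemma \ref{hol} gives $v+\Phi x\subset H(v+x)$. Hence $\Phi x\subset H_vx$, and $\Phi x\subset(H_v)_0x$ by connectedness. So every subspace of $\f p$ invariant under the isotropy group of $Q^v$ is $\Phi$-invariant, and Lemma \ref{split} applies to $Q^v$. As $Q^v$ is connected, the resulting factors are the de Rham factors $N_i$. This proves the claim.

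By Theorem \ref{W}, one of the following holds for each $i$.
\begin{enumerate}
\item[(I)] $\f q_i^v=\f q_i$ for all $v\in V$.
\item[(II)] $(N_i,\f q_i)$ is $(S^6,so(7))$ or $(S^7,so(8))$, and $\rho(\f q_i)\neq0$. For each $v$, either $\f q_i^v=\f q_i$, or $\f q_i^v$ is a transitive subalgebra $\f g_2$ or $spin(7)$ respectively.
\end{enumerate}

{\bf Step 3}: in case (II), a summand of type (3) splits off.

Write $\f s=\f q_i$ and $\f s^v=\f q_i^v$. All irreducible real representations of $\f s$ are absolutely irreducible, and the nontrivial ones have dimension at least $7$. Decompose $V$ into irreducible $\f s$-modules. Let $W$ be the sum of two nontrivial summands if there are at least two, and the only nontrivial summand otherwise. The commutant $C$ of $\f s$ in $\mathrm{End}(W)$ has dimension at most $4$.

Let $v\in W$ and $X\in\f s^v$. Then $Xv=Zv$ for some $Z\in\f k$. Composing $\rho(Z)|_W$ with the orthogonal projection to $W$ gives an element of $C$, so $Xv\in Cv$. It follows that $\f s^v$ preserves the subspace $Cv$, which has dimension at most $4$. Since $\f s^v$ is simple of dimension at least $14$, it acts trivially on $Cv$. Hence $\f s^v$ is exactly the annihilator of $v$ in $\f s$. For $v\neq0$ it is a proper subalgebra, so it has codimension $7$, and $\f s/\f s^v$ is an absolutely irreducible $\f s^v$-module.

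Fix $v\in W\backslash\{0\}$. Put $\f c=\f s^v$, and let $\nu$ be the orthogonal complement of $\f sv$ in $W$. For small $w\in\nu$, the slice theorem gives $\f s^{v+w}\subset\f c$, and equality holds by dimension. So $\f c$ annihilates $\nu$. Each $w\in\nu$ therefore defines a $\f c$-homomorphism $X\mapsto Xw$ from $\f s/\f c$ to $W=\nu+\f sv$. Its image lies in $\f sv\cong\f s/\f c$, and it is nonzero if $w\ne0$. Thus
$$\dim\nu\leq\dim\mathrm{Hom}_{\f c}(\f s/\f c,\f sv)=1 .$$
As $v\in\nu$, we get $\dim W=8$. So $W$ is irreducible, and it is the only nontrivial $\f s$-submodule of $V$.

For $\f s=so(7)$, $W$ is the spin representation. For $\f s=so(8)$, it is not the representation defining $N_i=S^7$, because $\f c$ is transitive on $N_i$; so it is a half-spin representation. The other summands of $\f k\oplus\f a\oplus\f q$ commute with $\f s$. They preserve $W$ and act on it by skew-symmetric real scalars, that is, trivially. Hence $(\f s\ltimes W,\f h_i)$ is a direct summand of $(\f g,\f h)$.

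{\bf Step 4}: the remaining summand is of type (4).

Remove the summands found in Step 3, and the pairs $(\f q_i,\f h_i)$ with $\rho(\f q_i)=0$. The remaining $\f q_i$ are compact and satisfy (I). So $\f hv=\f kv$ for $v$ in the remaining part of $V$. Theorem \ref{crit} gives $\f av\subset\f hv$. Thus $\f r=\f a\oplus\bigoplus\f q_i$ satisfies $\f rv\subset\f kv$.

Let $\f s$ be a simple ideal of $\f r$, and let $W\subset V$ be a nontrivial irreducible $\f s$-submodule. Its commutant $C$ is $\R$, $\mathbb C$ or $\mathbb H$. As in Step 3, $\f sv\subset Cv$ for $v\in W\backslash\{0\}$. So $Cv$ is a submodule, and $W=Cv$. A simple Lie algebra can act nontrivially and $C$-linearly by skew operators on $Cv$ only if $C=\mathbb H$ and $\f s=su(2)$. By Step 1, each remaining $(\f q_i,\f h_i)$ is then $(su(2),u(1))$ or $(su(2)\oplus su(2),\Delta su(2))$. This ends the proof of Theorem B. \qed

\subsection{Proof of Theorem C}
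The Landsberg condition lies between (2) and (3) of Theorem \ref{crit}. So the equivalences follow from that theorem and Theorem B. The metric $\mu$ was arbitrary, and Step 1 shows that it is locally symmetric. \qed

\begin{remark}
For a given compact linear group with Lie algebra $\f k\subset so(V)$, the skew operators which commute with $\f k$ and are tangent to its orbits form a Lie algebra $\f z$. The pairs of type (4) correspond to arbitrary homomorphisms $\f r\to\f z$.

For example, $su(n)$ on $\mathbb C^n$ with $n\ge2$ has $\f z=u(1)$. This gives a space $\mathbb C^n\times\R$ on which $\R$ acts by screw motions. Likewise $sp(n)$ on $\mathbb H^n$ has $\f z=sp(1)$, which gives
$$\mathbb H^n\times S^2=\big((Sp(n)\times Sp(1))\ltimes\mathbb H^n\big)/\big(Sp(n)\times U(1)\big).$$
Twisting by $Sp(1)$, and spaces such as those of type (3) and Example \ref{ex1}, are familiar from Yakimova's work on Gelfand pairs \cite{Ya}.
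\end{remark}

\section{Homogeneous manifolds on which all invariant metrics are geodesic orbit}

In this section we prove Theorem D. By the Legendre transform, invariant Finsler metrics $F$ correspond to Hamiltonians $\cH=\frac12(F^*)^2$. These are the smooth invariant functions on $T^*M\backslash0$ which are positive, positively homogeneous of degree $2$, and have positive definite fiberwise Hessian $\cH''$. The geodesic flow is the Hamiltonian flow of $\cH$. Use the volume of $\mu$ as the invariant measure, and take determinants in $\mu$-orthonormal frames. Then
\begin{equation}\label{S}
\tau=-\tfrac12\log\det\cH'',\qquad S=\{\tau,\cH\}.
\end{equation}

\begin{lemma}\label{pois}
The pair $(G_0,G_0\cap H)$ is a Gelfand pair if and only if the $G$-invariant fiberwise polynomials on $T^*M$ Poisson commute. In this case all smooth $G_0$-invariant functions on $T^*M\backslash0$ Poisson commute.
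\end{lemma}
\begin{proof}
The orbits of $G$ and $G_0$ have the same tangent spaces. By Section \ref{s22}, on an open dense set the differential of any $G_0$-invariant function is a linear combination of differentials of $G$-invariant polynomials. So if these polynomials commute, all $G_0$-invariant functions commute. Now apply Theorem \ref{Ry}.
\end{proof}

\begin{proof}[Proof of Theorem D]
Assume (5). By Lemma \ref{pois}, the flow of any invariant $\cH$ preserves all $G_0$-invariant polynomials. So each trajectory stays in a $G_0$-orbit, which is an imbedded submanifold. At a point $\xi$, the Hamiltonian field therefore agrees with the field induced by some $X\in\f g$. By invariance, the trajectory through $\xi$ is $\exp tX\cdot\xi$. This proves (1).

The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are trivial. The distortion for the Busemann--Hausdorff measure is invariant under all isometries, so (2) implies (3).

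Assume (4), and let $\mathcal U$ be the corresponding open set of Hamiltonians. Let $\cH\in\mathcal U$, and let $p$ be a smooth invariant function of degree $0$ on $T^*M\backslash0$. We claim that $\{p,\cH\}=0$.

Fix $\xi\neq0$, and subtract a constant so that $p(\xi)=0$. Let $p'$ denote the fiberwise differential of $p$. If $p'(\xi)=0$, then $dp_\xi=0$, because the fiber and the $G$-orbit together span the tangent space at $\xi$. So suppose $p'(\xi)\neq0$. For small $t$, we have $\cH_t=\cH(1+tp^3)\in\mathcal U$, and
$$\cH_t''=\cH''+6t\,\cH\,p\;p'\otimes p'+O(p^2).$$
Let $\|p'\|^2=(\cH'')^{-1}(p',p')$. At $\xi$, it follows that
$$d\cH_t=d\cH,\qquad d\tau_t=d\tau-3t\,\cH\,\|p'\|^2\,dp .$$
By (\ref{S}),
$$0=S_t(\xi)-S(\xi)=-3t\,\cH(\xi)\,\|p'(\xi)\|^2\,\{p,\cH\}(\xi).$$
This proves the claim.

Let $\tilde p$ be another smooth invariant function of degree $0$. The claim also applies to $\cH(1+\epsilon\tilde p)$ for small $\epsilon\ne0$, which gives $\{p,\tilde p\}=0$. Every homogeneous invariant polynomial of degree $j$ can be written as $\cH^{j/2}p$ with $p$ of degree $0$. So the invariant polynomials Poisson commute, and Lemma \ref{pois} gives (5).
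\end{proof}

\begin{remark}
The condition $S=0$ is closed in the $C^\infty$ topology. So Theorem D is a dichotomy: either all invariant Finsler metrics on $G/H$ are g.o., or an open dense set of them have nonzero S-curvature and are not g.o.
\end{remark}

\end{document}
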